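\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Geodesic complexity and the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Recio-Mitter proved that the geodesic complexity of a Riemannian manifold can exceed its topological complexity by any prescribed amount, both on spheres and on Euclidean spaces. We give a short proof which uses neither algebraic topology nor induction. It rests on the fact that every number in $[0,2]$ is a sum of two elements of the Cantor set, while the summands cannot be chosen continuously on any interval. The proof shows that the gap can be infinite, already in dimension two.
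\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A robot moving in a space $X$ needs a rule which produces a path from its position to its destination. Usually no single rule depends continuously on the two points, and Farber's topological complexity \cite{Far03} counts how many continuous rules are needed. Recio-Mitter's geodesic complexity \cite{RM} makes the same count for a robot which may only use shortest paths. We recall the definitions for a connected Riemannian manifold $(M,g)$. All Riemannian metrics in this note are smooth.

\begin{definition}
Write $PM$ for the space of paths $[0,1]\to M$ with the compact-open topology, and put $\ev(\gamma)=(\gamma(0),\gamma(1))$. By a \emph{geodesic} we mean a path of constant speed whose length is the distance between its endpoints. Geodesics are smooth, and they form a subspace $GM\subset PM$.
\end{definition}

\begin{definition}[Farber, Recio-Mitter]
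The \emph{topological complexity} $\TC(M)$ is the least $k$ such that $M\times M$ can be partitioned into locally compact sets $E_0,\dots,E_k$, each carrying a continuous section $s_i\colon E_i\to PM$ of $\ev$. The \emph{geodesic complexity} $\GC(M,g)$ is defined in the same way with $GM$ in place of $PM$. The value is $\infty$ if there is no such $k$.
\end{definition}

Clearly $\TC(M)\le\GC(M,g)$. Our aim is a simple proof of the following theorem, which separates the two invariants.

\begin{theorem}[Recio-Mitter {\cite[Theorem 1.11]{RM}}]\label{thm:gap}
Let $k\in\mathbb{N}$. Some sphere $S^n$ has a Riemannian metric $g$ with $\GC(S^n,g)-\TC(S^n)\ge k$. Moreover, $\R^{k+1}$ has a Riemannian metric $g'$ with $\GC(\R^{k+1},g')\ge k$, although $\TC(\R^{k+1})=0$.
\end{theorem}

The proof in \cite{RM} embeds the torus $T^n$ in $S^{n+1}$ or $\R^{n+1}$ and glues in a long product collar to make the torus convex. Geodesic motion planners then restrict to the torus, and the lower bound comes from Farber's theorem $\TC(T^n)=n$. That theorem relies on the cohomological zero-divisor bound \cite{Far03} and, in the form needed here, on the comparison between open covers and locally compact partitions \cite[Chapter 4]{Far08}. Cohomology can be avoided by proving $\GC\ge n$ for the flat torus directly, by an induction on nested sequences in the strata of its cut locus \cite[Theorem 4.4]{RM}. Mescher and Stegemeyer \cite{MS} and Frick and Rajbhandari \cite{FR} have developed this induction further. On both routes the dimension grows with $k$.

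We treat all $k$ at once by proving a stronger statement.

\begin{theorem}\label{thm:infinite}
For every $n\ge2$ there are a Riemannian metric $g$ on $S^n$ and a complete Riemannian metric $g'$ on $\R^n$ such that
\[\GC(S^n,g)=\GC(\R^n,g')=\infty.\]
\end{theorem}

The idea is to keep the round metric along a Cantor set of great circles and to enlarge it everywhere else. Along a certain arc of antipodal pairs, choosing a geodesic then amounts to writing the parameter of the arc as a sum of two elements of the Cantor set.

\begin{remark}
Recio-Mitter asks whether $\GC(X)\le\dim(X\times X)$ for sufficiently nice metric spaces \cite[Section 8, Question 1]{RM}. By Theorem \ref{thm:infinite}, this fails for closed Riemannian surfaces. We know of no earlier example of a closed connected Riemannian manifold with infinite geodesic complexity.
\end{remark}

The ingredients are classical. The fact about sums in the Cantor set goes back to Steinhaus. Our set of circles is a spherical variant of Kahane's Besicovitch set \cite{Kah}, which consists of the segments joining two Cantor sets. Singling out chosen minimizers by a nonnegative perturbation that vanishes on them is a standard device, familiar from Ma\~n\'e's work on Lagrangian systems. Metrics for which the cut locus of a point is wild were constructed by Gluck and Singer \cite{GS} and by Itoh and Sabau \cite{IS}. Those constructions are related in spirit, but we do not use them.

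Section \ref{sec:proof} contains the whole proof of both theorems. Section \ref{sec:complements} adds two complements, and Section \ref{sec:further} poses two questions. The computations in \cite{RM} for particular metrics on tori, the Klein bottle and the cube are separate results, which we do not revisit.

\section{How far apart can $\GC$ and $\TC$ be?}\label{sec:proof}

Let $C\subset[0,1]$ be the Cantor set, consisting of the numbers with a ternary expansion in the digits $0$ and $2$. It is compact and contains no interval. Furthermore,
\begin{equation}\label{eq:sum}
C+C=[0,2].
\end{equation}
Indeed, given $t\in[0,2]$, split each ternary digit of $t/2$ as a sum of two digits from $\{0,1\}$, and double the two resulting numbers.

Fix $n\ge2$ and let $g_0$ be the round metric on the unit sphere $S^n\subset\R^{n+1}$. Call the first three coordinates $x,y,z$. Let $S^2\subset S^n$ be the unit sphere of the corresponding subspace $\R^3$, and let $N=(0,0,1)\in S^2$. The great circles of $S^2$ which miss $N$ are exactly the circles
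\[\Gamma_{a,b}=\{(x,y,z)\in S^2 \mid z=ax+by\},\qquad a,b\in\R.\]

\begin{definition}
Let $Z$ be the union of the circles $\Gamma_{a,b}$ with $a,b\in C$.
\end{definition}

The set $Z$ is compact, being the projection of a closed subset of $C\times C\times S^2$. Note also that $Z=-Z$ and $N\notin Z$.

\begin{proposition}\label{prop:main}
Let $M$ be $S^n$ or $S^n-\{N\}$. Let $f\colon M\to[1,\infty)$ be a smooth function with $f^{-1}(1)=Z$, and let $g=f^2g_0$. Then $\GC(M,g)=\infty$.
\end{proposition}

\begin{proof}
For $t\in[0,2]$ let $p_t=(1,1,t)/\sqrt{2+t^2}$. Thus $p_t\in\Gamma_{a,b}$ if and only if $a+b=t$.

\vspace{.2cm}
\textbf{Step 1: Geodesics from $p_t$ to $-p_t$}
\vspace{.1cm}

Let $\gamma$ be a geodesic of $(M,g)$ from $p_t$ to $-p_t$. We claim that $\gamma$ runs at constant round speed through half of a circle $\Gamma_{a,b}$ with $a,b\in C$ and $a+b=t$.

By \eqref{eq:sum}, some great circle contained in $Z$ passes through $\pm p_t$, and its halves have $g$-length $\pi$. Since $\gamma$ is a shortest path and the round distance between antipodes is $\pi$,
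\[\pi\ \ge\ \int_0^1 f(\gamma)\,|\gamma'|_{g_0}\ \ge\ \int_0^1|\gamma'|_{g_0}\ \ge\ \pi.\]
So equality holds throughout. As $\gamma'$ never vanishes, $f=1$ along $\gamma$. Hence $\gamma$ lies in $Z$ and has constant round speed $\pi$, so it is half of a great circle.

Since $Z=-Z$, the whole circle lies in $Z\subset S^2-\{N\}$. It is therefore some $\Gamma_{a,b}$, and $a+b=t$. Its point $(1,0,a)/\sqrt{1+a^2}$ belongs to $Z$, and lies on $\Gamma_{a',b'}$ only if $a'=a$. Thus $a\in C$. The point $(0,1,b)/\sqrt{1+b^2}$ shows in the same way that $b\in C$.

\vspace{.2cm}
\textbf{Step 2: Finitely many rules are not enough}
\vspace{.1cm}

Suppose that $M\times M=E_0\cup\dots\cup E_k$, with locally compact sets $E_i$ and continuous sections $s_i\colon E_i\to GM$. The sets
\[F_i=\{t\in[0,2]\mid (p_t,-p_t)\in E_i\}\]
cover $[0,2]$. A finite union of nowhere dense sets is nowhere dense, so some $F_i$ is dense in an open interval. This $F_i$ is homeomorphic to a closed subset of $E_i$, so it is locally compact and hence open in its closure. It follows that $F_i$ contains a nonempty open interval $J$.

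For $t\in J$, Step 1 places the geodesic $s_i(p_t,-p_t)$ on a circle $\Gamma_{a(t),b(t)}$ with
\[a(t),b(t)\in C,\qquad a(t)+b(t)=t.\]
The midpoint $m_t$ of this geodesic is continuous in $t$ and orthogonal to $p_t$. So the cross product $p_t\times m_t$ is continuous in $t$, and it is a nonzero multiple of the normal vector $(a(t),b(t),-1)$. Hence $a$ and $b$ are continuous. Since $C$ contains no interval, both are constant on $J$. This contradicts $a(t)+b(t)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Every closed subset of a smooth manifold is the zero set of a smooth nonnegative function. (This standard fact is due to Whitney; see \cite[Theorem 2.29]{Lee}. One adds up countably many bump functions with rapidly decreasing weights.) Let $h\colon S^n\to[0,\infty)$ be such a function for $Z$. Apply Proposition \ref{prop:main} with
\[f=1+h\quad\text{on }S^n,\qquad\text{and with}\qquad f=1+\frac{h}{1-z}\quad\text{on }S^n-\{N\}.\]
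The first choice gives $g$. The second gives $g'$, once $S^n-\{N\}$ is identified with $\R^n$ by stereographic projection.

Under this identification the Euclidean metric is $(1-z)^{-2}g_0$, so $g'$ is $(1-z+h)^2$ times the Euclidean metric. The function $1-z+h$ is continuous and positive on all of $S^n$, because $h(N)>0$. Thus $g'$ is bi-Lipschitz equivalent to the Euclidean metric, and in particular complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Theorem \ref{thm:infinite} gives the lower bounds for $\GC$, apart from the trivial bound $\GC(\R)\ge0$ when $k=0$. It remains to recall Farber's elementary upper bounds for $\TC$ \cite{Far03,Far08}. Straight segments give $\TC(\R^{k+1})=0$. On $S^n$, join non-antipodal points by the shorter great circle arc. For $p\ne N$, join $p$ to $-p$ by the half circle with initial direction $v(p)$, where $v$ is a nowhere zero vector field on $S^n-\{N\}\cong\R^n$. Join $N$ to $-N$ by any path. These three rules are continuous and have locally compact domains, so $\TC(S^n)\le2$.
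\end{proof}

\begin{remark}
We may replace $h$ by $\epsilon h$ for any $\epsilon>0$. So the round metric is a $C^\infty$ limit of conformally equivalent metrics of infinite geodesic complexity. The round metric itself has $\GC\le2$, since the three rules above can be taken to be geodesic.
\end{remark}

\section{Other manifolds and other decompositions}\label{sec:complements}

Nothing in this section is needed for Theorems \ref{thm:gap} and \ref{thm:infinite}. We first note that the topology of the manifold plays no role.

\begin{corollary}
Every connected smooth manifold $X$ of dimension $n\ge2$, without boundary, has a complete Riemannian metric of infinite geodesic complexity.
\end{corollary}

\begin{proof}
In $(\R^n,g')$, choose a closed Euclidean ball $B$ whose interior contains all points at $g'$-distance at most $\pi$ from $Z$. Identify $\R^n$ with an open subset of $X$ by a chart. Using a cutoff function, alter a complete metric on $X$ within a compact set so that it agrees with $g'$ on $B$. The result is still complete. In either manifold, a path of length at most $\pi$ starting in $Z$ stays in $B$. So the pairs $(p_t,-p_t)$ have the same geodesics in $X$ as in $(\R^n,g')$, and Step 2 above applies to $X$.
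\end{proof}

Step 2 used local compactness to find the interval $J$. The next result shows that the infinite value does not depend on this convention.

\begin{proposition}
For $(M,g)$ as in Proposition \ref{prop:main}, there is no finite cover of $M\times M$ by arbitrary subsets $E_i$ with continuous sections $E_i\to GM$ of $\ev$.
\end{proposition}

\begin{proof}
Given such a cover, define the sets $F_i$ as before. The cross product argument gives continuous maps $a,b\colon F_i\to C$ with $a(t)+b(t)=t$. The numbers $2r/3^m$, with $r$ and $m$ positive integers, are dense in $[0,2]$. So for some $i$, those which lie in $F_i$ are dense in an open interval. Fix one of them, $t_0=2r/3^m\in F_i$, inside this interval. Then $F_i$ accumulates at $t_0$ from both sides.

For $c\in C$, let $[c]$ be the truncation after $m$ places of the expansion of $c$ in the digits $0$ and $2$. This is a locally constant function on $C$, and $0\le c-[c]\le3^{-m}$. Hence
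\[\sigma(t)=\tfrac12\,3^m\bigl([a(t)]+[b(t)]\bigr)\]
is a locally constant, integer-valued function on $F_i$ with $\sigma(t)\le 3^mt/2\le\sigma(t)+1$. These inequalities force $\sigma(t)\le r-1$ for $t<t_0$ and $\sigma(t)\ge r$ for $t>t_0$. So $\sigma$ is not constant near $t_0$, a contradiction.
\end{proof}

\section{Further work}\label{sec:further}

The function $h$ cannot be real analytic, because its zero set meets the circle $S^2\cap\{y=0\}$ in an infinite proper subset. Our construction therefore leaves the following form of Recio-Mitter's question open.

\textbf{Question 1:} Is $\GC(M,g)\le2\dim M$ for every closed connected real analytic Riemannian manifold?

Our proof also says nothing about large finite values in a fixed dimension. Among polyhedral $2$-spheres, the cube \cite{Dav} and the octahedron \cite{FR} are known to have geodesic complexity $4$.

\textbf{Question 2:} Which integers occur as $\GC(S^2,g)$ for a smooth Riemannian metric $g$?

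\end{document}
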